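\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\qq}{\mathsf{q}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title[Multiplicities and Segre Classes of Schubert Varieties]
{Multiplicities and Segre Classes of Schubert Varieties in Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary: 14M15. Secondary: 14C17, 13H15.}

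\keywords{Schubert varieties, multiplicities, Segre classes, order polytopes, canonical basis.}

\begin{abstract}
We express the whole Segre class of one Schubert variety in another, in any Grassmannian, through determinants and volumes of explicit polytopes. Its first coefficient is the multiplicity computed by Rosenthal and Zelevinsky. The formula applies to all sums of products of Schubert ideals, gives their Samuel multiplicities and multiplicity sequences, and extends to Lagrangian Grassmannians.
\end{abstract}

\maketitle

\section{Main result}

The multiplicity of a variety $X$ at a general point of a subvariety $Z$ is the first coefficient of a finer invariant, the \emph{Segre class} $s(Z,X)$; see \cite[\S4.3]{F}. In this note we compute all the coefficients when $Z$ and $X$ are Schubert varieties in a Grassmannian. The first one is the determinant of Rosenthal and Zelevinsky \cite{RZ}, which solves a recurrence due to Rosenthal and to Lakshmibai and Weyman \cite{LW}. It has since been given positive forms \cite{Kr,IN}, refined to the local Hilbert function \cite{KR}, and carried over to maximal isotropic Grassmannians and to vexillary Schubert varieties \cite{GR,IN,LY,AIJK}. These results all concern the maximal ideal of a point. We know of no earlier general formula for the other coefficients, even when $X$ is the whole Grassmannian. The closest results are the polyhedral formulas for monomial ideals in \cite{Al,DMS} and for the $j$-multiplicity of generic determinantal ideals in \cite{JMV}.

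Let $K$ be an algebraically closed field of any characteristic, let $0<d<n$, and let $Gr$ be the Grassmannian of $d$-planes in $K^n$. The \emph{boxes} of the rectangle $\Pi=\{1,\dots,d\}\times\{1,\dots,n-d\}$ are ordered componentwise. A \emph{diagram} is a Young diagram $\kappa\subset\Pi$, with rows $\kappa_1\ge\dots\ge\kappa_d$. Put
\[
J(\kappa)=\{\kappa_p+d+1-p\mid 1\le p\le d\},
\]
and let $W_\kappa\in Gr$ be the coordinate subspace indexed by $J(\kappa)$. The Schubert variety $X_\kappa$ is the closure of the orbit of $W_\kappa$ under the upper triangular group $B$. It has dimension $|\kappa|$.

For a box $c$, let $\kappa(c)$ be the largest diagram not containing $c$, and let $I_c$ be the ideal sheaf of $X_{\kappa(c)}$. To a finite nonempty set $A\subset\Z_{\ge0}^\Pi$ we attach
\[
I_A=\sum_{a\in A}\ \prod_{c\in\Pi}I_c^{a_c},\qquad
r_A=\max\Bigl(1,\ \max_{a\in A}\sum_c a_c\Bigr).
\]
If $A$ consists of the unit vectors $\one_c$, where $c$ runs over the minimal boxes outside a diagram $\mu\ne\Pi$, then $I_A$ is the ideal $I(X_\mu)$ and $r_A=1$. So every sum of products of ideals of proper Schubert varieties has the form $I_A$.

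Fix a diagram $\lambda$, let $Z\subset X_\lambda$ be the subscheme cut out by $I_A$, and assume $Z\neq X_\lambda$. The support of $Z$ is a union of Schubert varieties, and we write
\[
s(Z,X_\lambda)=\sum_{\nu\subset\lambda}s_\nu\,[X_\nu],
\]
with $s_\nu=0$ unless $X_\nu\subset Z$. If $Z=X_\mu$, then $s_\mu$ is the number $M_{\mathbf j}(\mathbf i)$ of \cite{RZ}, for $\mathbf i=J(\lambda)$ and $\mathbf j=J(\mu)$.

The answer involves a polyhedron that depends only on $A$. For $x\in\R^\Pi$, extended by zero outside $\Pi$, set
\[
S_{p,q}(x)=\sum_{k\ge0}x_{p+k,q+k},\qquad
\omega_{p,q}=S_{p,q}+S_{p+1,q+1}-S_{p+1,q}-S_{p,q+1}.
\]
An \emph{excitation} of $\kappa$ (cf.\ \cite{IN}) is a subset of $\Pi$ of the form
\[
D=\{(T_{p,q},\,T_{p,q}+q-p)\mid (p,q)\in\kappa\},
\]
where $T$ is a semistandard tableau of shape $\kappa$. Define
\begin{align*}
o_\kappa(x)&=\min_D\ \sum_{c\in\Pi\setminus D}\omega_c(x),\\
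\ell_\kappa(a)&=\sum_{c\in\Pi}a_c\cdot\#\{k\ge0\mid c-(k,k)\in\Pi\setminus\kappa\},
\end{align*}
the minimum being over the excitations of $\kappa$. Then
\[
P_A=\{x\mid \text{for some }a\in\conv A,\ \ o_\kappa(x)\ge\ell_\kappa(a)\text{ for all diagrams }\kappa\}
\]
is a closed convex rational polyhedron.

For $\nu\subset\lambda$, the \emph{order polytope} $Q_r(\lambda/\nu)$ consists of the arrays $x\in[0,r]^\Pi$ that weakly decrease along rows and columns, equal $r$ on $\nu$, and vanish outside $\lambda$. We measure volume in the coordinates $x_c$ with $c\in\lambda\setminus\nu$, and put
\[
v_\nu(r)=\vol\bigl(Q_r(\lambda/\nu)\setminus P_A\bigr).
\]
In the following statement $1/k!=0$ for $k<0$.

\begin{theorem}\label{main}
For every $\nu\subset\lambda$ and every integer $r\ge r_A$,
\begin{equation}\label{main-form}
\frac{s_\nu}{(|\lambda|-|\nu|)!}=\sum_{\nu\subset\kappa\subset\lambda}(-r)^{|\kappa|-|\nu|}
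\det\left[\frac1{(\kappa_p-\nu_q-p+q)!}\right]_{p,q=1}^d v_\kappa(r).
\end{equation}
Only the diagrams with $X_\kappa\subset Z$ contribute. Moreover, $v_\nu(r)$ is a polynomial function of the integer $r\ge r_A$, and \eqref{main-form} is its constant term.
\end{theorem}

In particular, the Segre class does not depend on the characteristic.

The theorem also has a local form. Let $I$ be a proper ideal of a Noetherian local ring $(R,\m)$ of dimension $N$, and let
\[
G_{u,s}=(\m^uI^s+I^{s+1})/(\m^{u+1}I^s+I^{s+1}).
\]
For large $u$ and $s$, the sum of $\dim G_{u',s'}$ over $u'\le u$ and $s'\le s$ is a polynomial of degree at most $N$. Writing its part of degree $N$ as $\sum_k j_k\,u^ks^{N-k}/(k!\,(N-k)!)$ defines the \emph{multiplicity sequence} $j_0,\dots,j_N$ of $I$ \cite{AM}. Its term $j_0$ is the $j$-multiplicity.

\begin{cor}\label{local}
Let $X_\nu\subset Z$, let $R$ be the local ring of $X_\lambda$ along $X_\nu$, and let $N=|\lambda|-|\nu|$.
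\begin{enumerate}
\item If $I_AR$ is primary to the maximal ideal, then its Samuel multiplicity is $N!\,v_\nu(r_A)$.
\item In general, write $I_A+I(X_\nu)^t=I_{A(t)}$. For all large $t$ and all integers $r\ge r_{A(t)}$, the multiplicity sequence of $I_AR$ satisfies
\[
\sum_{k=0}^Nj_k\,t^k=N!\,\vol\bigl(Q_r(\lambda/\nu)\setminus P_{A(t)}\bigr).
\]
\end{enumerate}
\end{cor}

Since products are allowed, part (1) gives all mixed multiplicities of such ideals as well. The case of the maximal ideal is the one treated in \cite{RZ}; see Remark~\ref{recover}.

The same polyhedron serves for the Lagrangian Grassmannian $LG\subset Gr$. Here we take $n=2d$, $\operatorname{char}K\ne2$, and a symplectic form with antidiagonal matrix. The Schubert varieties of $LG$ are the scheme-theoretic intersections $X'_\kappa=X_\kappa\cap LG$ with $\kappa$ symmetric \cite[Ch.~6]{LR}. The dimension $|\kappa|'$ of $X'_\kappa$ is the number of boxes $(p,q)\in\kappa$ with $p\le q$. Since $I_{(p,q)}$ and $I_{(q,p)}$ agree on $LG$, we may assume that $A$ is stable under transposition. For a subset of $Q_r(\lambda/\nu)$, let $\vol'$ be the volume of its set of symmetric arrays, in the coordinates $x_{p,p}$ and $2x_{p,q}$ ($p<q$) indexed by $\lambda\setminus\nu$.

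\begin{theorem}\label{lagr}
Let $\nu\subset\lambda$ be symmetric, let $A$ be stable under transposition, and let $r\ge r_A$ be an integer. The coefficient of $[X'_\nu]$ in $s(Z\cap LG,X'_\lambda)$ is
\[
(|\lambda|'-|\nu|')!\ \sum_\kappa(-1)^{|\kappa|'-|\nu|'}\,
\vol'\bigl(Q_r(\kappa/\nu)\bigr)\,\vol'\bigl(Q_r(\lambda/\kappa)\setminus P_A\bigr),
\]
the sum being over symmetric diagrams $\kappa$ with $\nu\subset\kappa\subset\lambda$.
\end{theorem}

Section~\ref{sec-main} contains the proofs of Theorem~\ref{main} and Corollary~\ref{local}, and Section~\ref{sec-lagr} that of Theorem~\ref{lagr}. First we give two examples.

\begin{ex}
Let $d=2$, $n=4$, and let $Z$ be the line $X_{(1)}$. On the order polytopes, the condition for $\kappa=(1)$ implies the others, so $P_A$ is given by
\[
x_{1,1}\ge1,\qquad x_{1,2}+x_{2,1}-x_{2,2}\ge1.
\]
For $\lambda=(2,2)$ we get $v_{(1)}(1)=1/6$ and $v_\emptyset(1)=1/12$. Hence $s(Z,Gr)=[Z]-2[X_\emptyset]$, as expected from a normal bundle of degree $2$. For the quadric cone $\lambda=(2,1)$ the two volumes are $1/2$ and $1/3$, and $s(Z,X_\lambda)=[Z]-[X_\emptyset]$.
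\end{ex}

\begin{ex}
Let $c\in\lambda$ with $c+(1,1)\notin\lambda$, and let $A=\{\one_c\}$. Then $Z=X_\mu$ with $\mu=\lambda\cap\kappa(c)$. Every component of the singular locus of $X_\lambda$ has this form.

On $Q_r(\lambda/\nu)$ the polyhedron $P_A$ is given by $x_c\ge1$. Indeed, this is the condition for $\kappa(c)$. If $\ell_\kappa(\one_c)=l\ge1$, then $\kappa\subset\kappa(c')$ for $c'=c-(l-1,l-1)$, and Lemma~\ref{basis}(3) below gives $o_\kappa(x)\ge o_{\kappa(c')}(x)=S_{c'}(x)\ge l\,x_c$.

Let $\nu\subset\mu$ and $N=|\lambda|-|\nu|$. The order polytope is a union of simplices indexed by the standard tableaux $T$ of shape $\lambda/\nu$, and $T$ contributes $\sum_{k<T_c}\binom Nk(r-1)^k$ to $N!\,v_\nu(r)$. Taking the constant term, we find
\[
s_\nu=\sum_T(-1)^{T_c-1}\binom{N-1}{T_c-1}.
\]
For instance, $s(X_{(1,1)},X_{(3,2)})=2[X_{(1,1)}]-3[X_{(1)}]$.
\end{ex}

\section{Proof of Theorem \ref{main}}\label{sec-main}

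We shall count sections of the integral closures of the powers of $I_A$. The main tool is a basis adapted to the orders of vanishing along all Schubert varieties at once.

We use the following standard facts \cite{BV,BL}. Let $L$ be the Pl\"ucker line bundle, and $\Delta_\kappa$ the Pl\"ucker coordinate indexed by $J(\kappa)$. Let $X^\nu$ be the closure of the orbit of $W_\nu$ under the lower triangular group $B^-$. The intersection $X_\lambda^\nu=X_\lambda\cap X^\nu$ is empty unless $\nu\subset\lambda$. In that case it is a normal variety of dimension $|\lambda|-|\nu|$ and class $[X_\lambda]\cdot[X^\nu]$. For an integer point $x$ of $Q_r=Q_r(\Pi/\emptyset)$, define the \emph{standard monomial}
\[
\Delta^x=\prod_{s=1}^r\Delta_{\{c\,\mid\, x_c\ge s\}}.
\]
Over any field, the $\Delta^x$ with $x\in Q_r(\lambda/\nu)$ form a basis of $H^0(X_\lambda^\nu,L^r)$, and the others vanish on $X^\nu_\lambda$.

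Let $V_m\subset K^n$ be the span of the first $m$ basis vectors. For $W\in BW_\kappa$ the map $W\to K^n/V_m$ has rank $\rho_m(\kappa)=\#\{j\in J(\kappa)\mid j>m\}$. Given a box $c=(p,q)$, put $m=d+q-p$. Then $c\in\kappa$ if and only if $\rho_m(\kappa)\ge p$. Hence, writing $\one_\kappa$ for the indicator array of $\kappa$,
\begin{equation}\label{rank}
\ell_\kappa(\one_c)=\max(0,\,p-\rho_m(\kappa)),\qquad
S_c(\one_\kappa)=\max(0,\,\rho_m(\kappa)-p+1).
\end{equation}
The ideal $I_c$ is generated by the $p\times p$ minors of $W\to K^n/V_m$, and also by the $\Delta_\kappa$ with $c\in\kappa$.

For $f\in H^0(Gr,L^r)$, let $\ord_\kappa f$ be the order of vanishing of $f$, as a section on $Gr$, at a general point of $X_\kappa$. This is also its smallest order at a point of $X_\kappa$. By \eqref{rank} and the description by minors,
\begin{equation}\label{easy}
\ord_\kappa f\ge\ell_\kappa(a)\quad\text{whenever $f$ is a section of }\textstyle\prod_cI_c^{a_c}\otimes L^r.
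\end{equation}

Write $x\preceq y$ if $S_c(x)\le S_c(y)$ for all $c$. This is a partial order, because the numbers $S_c(x)$ determine $x$. Our first lemma is a form of the classical description of symbolic powers of determinantal ideals \cite{DEP}.

\begin{lem}\label{standard}
We have $\ord_{\kappa(c)}\sum f_x\Delta^x=\min\{S_c(x)\mid f_x\ne0\}$. Furthermore, $\Delta^x\Delta^y-\Delta^{x+y}$ is a linear combination of the $\Delta^z$ with $z\succ x+y$.
\end{lem}

\begin{proof}
View sections as polynomials in the entries of an $n\times d$ matrix $(y_{ij})$. The matrices of rank $d$ with $y_{ij}=0$ for $i>m$, $j\le d-p+1$ map onto $X_{\kappa(c)}$. So $\ord_{\kappa(c)}$ is the lowest degree in these variables. By \eqref{rank}, every term of $\Delta_\kappa$ has degree at least $S_c(\one_\kappa)$ in them, with equality for the diagonal term.

Take a monomial order in which the diagonal terms lead. The exponent of the leading monomial of $\Delta^x$ is an injective linear function of $(r,x)$. Among the $x$ with $f_x\ne0$ and $S_c(x)$ minimal, choose the one with the largest leading monomial. This monomial cannot cancel, which proves the first claim.

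By the first claim, only $\Delta^z$ with $z\succeq x+y$ occur in $\Delta^x\Delta^y$. Comparing leading monomials shows that $\Delta^{x+y}$ has coefficient $1$.
\end{proof}

For the remaining Schubert varieties we use the dual canonical basis. Its compatibility with the filtrations below and its connection with tropical Pl\"ucker relations are known from the theory of Mirkovi\'c--Vilonen polytopes \cite{BFZ,Kam,Ba}. We derive what we need from the basic properties of the basis.

\begin{lem}\label{basis}
The space $H^0(Gr,L^r)$ has a basis of torus weight vectors $b_x$, indexed by the integer points of $Q_r$, with these properties:
\begin{enumerate}
\item $b_x-\Delta^x$ is a linear combination of the $\Delta^z$ with $z\succ x$;
\item $b_x$ vanishes on $X_\lambda^\nu$ unless $x\in Q_r(\lambda/\nu)$;
\item $\ord_\kappa\sum f_xb_x=\min\{o_\kappa(x)\mid f_x\ne0\}$ for every diagram $\kappa$.
\end{enumerate}
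\end{lem}

\begin{proof}
\textbf{Step 1: orders as degrees.}
Let $U\subset B$ be the unitriangular group. Evaluation on the last $d$ columns embeds $H^0(Gr,L^r)$ in $K[U]$. For any $J\subset\{1,\dots,n\}$, give the pair $i<j$ and the matrix entry $g_{ij}$ the \emph{$J$-weight} $\one_J(i)-\one_J(j)$. For nonzero $F\in K[U]$, let $\deg_JF$ be the largest $J$-weight occurring in any of the translates $g\mapsto F(hg)$, $h\in U$.

Let $J=J(\kappa)$. In the affine chart centered at $W_\kappa$, a Pl\"ucker coordinate of $J$-weight $w$ is homogeneous of degree $|J\setminus J(\Pi)|-w$. Since $UW_\kappa$ is dense in $X_\kappa$, we obtain
\begin{equation}\label{ord-deg}
\ord_\kappa f=r\,|J\setminus J(\Pi)|-\deg_Jf.
\end{equation}

A total order on the pairs $i<j$ is \emph{convex} if $(i,k)$ lies between $(i,j)$ and $(j,k)$ whenever $i<j<k$. Such orders correspond to maximal chains in the weak order on permutations. The final segment attached to a permutation consists of the pairs $i<j$ such that $i$ is listed before $j$. Multiplying the elementary matrices $1+t_{ij}E_{ij}$ in a convex order gives coordinates $t_{ij}$ on $U$, defined over $\Z$.

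Say that the order \emph{splits} $J$ if it has a final segment containing all pairs of $J$-weight $1$ and none of weight $-1$. This holds if some permutation of the chain lists the elements of $J$ first. For a monomial $t^\bn$, let $\delta_J(\bn)$ be the sum of its exponents at the pairs of weight $1$. We claim that if the order splits $J$, then
\begin{equation}\label{delta}
\deg_JF=\max\{\delta_J(\bn)\mid t^\bn\text{ occurs in }F\}.
\end{equation}
Call the right side $\delta(F)$. The initial and final segments give a factorization $U=U'U''$ into subgroups, with all weights $\le0$ on $U'$ and $\ge0$ on $U''$. Thus $\delta(F)$ is the largest weight occurring in the restrictions of the functions $F(h\,\cdot)$ to $U''$, for $h\in U'$. Left translation by $U''$ cannot raise the top weight of a function on $U''$, so we may let $h$ range over all of $U$. Therefore $\delta(F)\le\deg_JF$, and $\delta$ is invariant under left translation. Since $\delta(F)$ bounds every weight occurring in $F$, the reverse inequality follows.

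\smallskip
\textbf{Step 2: the canonical basis.}
Let $\mathbf U$ be the $\Z[\qq,\qq^{-1}]$-form of the positive part of the quantized enveloping algebra of $\mathfrak{sl}_n$. We use the following facts from \cite{Lu}.
\begin{itemize}
\item[(a)] Each convex order gives a PBW basis $E^\bn$ of $\mathbf U$. At $\qq=1$ it is dual, up to signs, to the basis $t^\bn$ of $\Z[U]$. The $E^\bn$ supported on a final segment span a subalgebra \cite{LS}.
\item[(b)] The canonical basis consists of weight vectors $C_\bn$ fixed by the bar involution. Its transition matrix to the $E^\bn$ is unitriangular, with the other entries in $\qq\Z[\qq]$. As a set, the basis is independent of the order.
\item[(c)] Suppose the consecutive pairs $(i,j),(i,k),(j,k)$ have exponents $\alpha,\beta,\gamma$ in the label $\bn$ of a canonical basis element. If these three pairs are put in the reverse order, the new label has exponent $\alpha+\beta-\min(\alpha,\gamma)$ at $(i,j)$, and is unchanged outside the three pairs.
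\item[(d)] In characteristic zero, apply the canonical basis to the lowest weight vector of an irreducible module. The nonzero images form a basis. Each $B^-$-submodule generated by an extremal weight vector is spanned by a subset of this basis \cite[\S3]{Kas}.
\end{itemize}

Let the order split $J$, and let $\mathbf U_k$ be the span of the $E^\bn$ with $\delta_J(\bn)\ge k$. It contains all elements of $J$-weight at least $k$. It is a left ideal, because the final segment spans a subalgebra with nonnegative weights. Hence it is the left ideal generated by the elements of $J$-weight at least $k$, and so it is stable under the bar involution.

Modulo $\mathbf U_k$, the $C_\bn$ with $\delta_J(\bn)<k$ form a basis, and every other $C_\bn$ is a combination of them with coefficients in $\qq\Z[\qq]$. These coefficients are bar-invariant, hence zero. Thus $\mathbf U_k$ is spanned by the $C_\bn$ with $\delta_J(\bn)\ge k$.

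Now set $\qq=1$, take the dual basis $C_\bn^*$ of $\Z[U]$, and extend scalars to $K$. By \eqref{delta},
\begin{equation}\label{adapted}
\deg_J\sum f_\bn C^*_\bn=\max\{\delta_J(\bn)\mid f_\bn\ne0\}.
\end{equation}

\smallskip
\textbf{Step 3: the labels $x$.}
By (d), over $\Q$ the space $H^0(Gr,L^r)$ and its subspaces of sections vanishing on the $X^\nu$ are spanned by elements of the dual canonical basis. They are also spanned by standard monomials. The latter stay independent modulo every prime, so they span saturated lattices in $\Z[U]$. Hence the assertion about the dual canonical basis holds over $\Z$, and then over $K$.

We now have two bases of $H^0(Gr,L^r)$. By Lemma~\ref{standard}, \eqref{ord-deg} and \eqref{adapted}, both are adapted to all the filtrations given by $\ord_{\kappa(c)}$ and by vanishing on $X^\nu$. In an adapted basis, the number of elements with prescribed levels in all the filtrations is determined, through inclusion and exclusion, by the dimensions of the intersections of their terms. Thus there is a bijection $\Delta^x\mapsto b_x$ between the two bases that preserves all levels. In particular,
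\begin{equation}\label{seed}
\ord_{\kappa(c)}b_x=S_c(x).
\end{equation}
For each $x$, the $b_z$ with $z\succeq x$ and the $\Delta^z$ with $z\succeq x$ have the same span. This gives (1) after rescaling. If $x_c<r$ for some $c\in\nu$, then $b_x$ vanishes on $X^\nu$, as $\Delta^x$ does. If $x_c>0$ for some $c\notin\lambda$, then $b_x$ vanishes on $X_{\kappa(c)}\supset X_\lambda$. This gives (2).

\smallskip
\textbf{Step 4: the remaining orders.}
In view of \eqref{ord-deg} and \eqref{adapted}, to prove (3) it suffices to show that $\ord_\kappa b_x=o_\kappa(x)$. For all subsets $J$, put $u_J=r|J\setminus J(\Pi)|-\deg_Jb_x$.

Let $i<j<k$ lie outside a set $H$, and write $Hi$ for $H\cup\{i\}$, and so on. Take two maximal chains through the permutations $(H,k,j,i,\dots)$ and $(H,i,j,k,\dots)$ that differ only between them. The corresponding orders are related as in (c). Apart from the $J$-weight of the common final segment, which is additive in $J$, the values of $\deg_Jb_x$ are
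\[
\begin{array}{c|cccccc}
J&Hi&Hj&Hk&Hij&Hik&Hjk\\ \hline
&\alpha+\beta&\gamma&0&\beta+\gamma&\alpha+\beta-\min(\alpha,\gamma)&0
\end{array}
\]
It follows that
\begin{equation}\label{trop}
u_{Hj}+u_{Hik}=\min(u_{Hi}+u_{Hjk},\ u_{Hk}+u_{Hij}).
\end{equation}

Call an element of $\R((\tau))$ \emph{positive} if its lowest coefficient is positive. For an $n\times n$ matrix over this field, let $[J]$ be the minor in the rows $J$ and the first $|J|$ columns. Solving for the entries one at a time, we find a lower triangular matrix with $[J]=\tau^{u_J}$ for every interval $J$.

We claim that every $[J]$ is positive of valuation $u_J$. If $J$ is not an interval, write $J=Hik$ with $i=\min J$ and $k=\max J$, and choose $j\notin J$ between them. The claim then follows by induction on $k-i$ from \eqref{trop} and the identity
\[
[Hj]\,[Hik]=[Hi]\,[Hjk]+[Hk]\,[Hij].
\]

The first $d$ columns define a point of the Grassmannian with positive Pl\"ucker coordinates $F_\kappa=[J(\kappa)]/[J(\Pi)]$, and $\val F_\kappa=\ord_\kappa b_x$. Put $\kappa(c)=\Pi$ for $c\notin\Pi$, and
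\[
y_{p,q}=\frac{F_{\kappa(p,q)}\,F_{\kappa(p+1,q+1)}}{F_{\kappa(p+1,q)}\,F_{\kappa(p,q+1)}}.
\]
Each $y_c$ is positive, and has valuation $\omega_c(x)$ by \eqref{seed}. So it remains to prove that
\begin{equation}\label{paths}
F_\kappa=\sum_D\ \prod_{c\in\Pi\setminus D}y_c,
\end{equation}
where $D$ runs over the excitations of $\kappa$.

Consider lattice paths with unit steps to the right and up. Give the step from $(k-1,h)$ to $(k,h)$ the weight $y_{h,h+k}^{-1}$ if $(h,h+k)\in\Pi$, and $0$ otherwise. Form the $d\times n$ matrix of weighted sums of paths from the points $(-p,1)$, $1\le p\le d$, to the points $(e,d)$, $-d\le e<n-d$. By the Lindstr\"om--Gessel--Viennot lemma \cite{GV}, its minor in the columns $\kappa_p-p$ is $\sum_D\prod_{c\in D}y_c^{-1}$. Hence the right sides of \eqref{paths} are also the Pl\"ucker coordinates of a point.

The diagrams $\Pi$ and $\kappa(c)$ are their own only excitations, and for them \eqref{paths} holds by telescoping. These nonzero coordinates determine the point. Indeed, in the chart $\Delta_\Pi=1$, index the matrix entry in row $q$ and column $d+1-p$ by the box $(p,q)$. Then $\Delta_{\kappa(c)}$ involves only entries indexed by boxes $\ge c$, and is linear in the entry $c$, with coefficient $\pm\Delta_{\kappa(c+(1,1))}$. This proves \eqref{paths} and the lemma.
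\end{proof}

The next lemma will give a converse to \eqref{easy}, up to integral closure. Its equality is a form of the description of contact orders by plane partitions due to Docampo and Nigro \cite{DN}. Its inequality is a non-archimedean Schwarz lemma.

\begin{lem}\label{arcs}
Let $\cO\supset K$ be a discrete valuation ring, and fix a morphism $\operatorname{Spec}\cO\to Gr$. Denote by $\val$ the order, possibly infinite, of the pullback of an ideal or a section. There are diagrams $\kappa^0,\kappa^1,\dots$ such that
\[
\val I_c=\sum_{s\ge0}\ell_{\kappa^s}(\one_c),\qquad
\val f\ge\sum_{s\ge0}\ord_{\kappa^s}f
\]
for all boxes $c$ and all $f\in H^0(Gr,L^r)$.
\end{lem}

\begin{proof}
Let $\tau$ be a uniformizer. The morphism is given by a direct summand $W$ of $\cO^n$; write $\cO^n=W\oplus W'$. The flag $V_\bullet$ induces complete flags in the lattice
\[
\Lambda_s=W+\tau^s\cO^n=W\oplus\tau^sW'
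\]
and in $\Lambda_s/\tau\Lambda_s$. Let $\kappa^s$ index the Schubert cell that contains $W/\tau W\subset\Lambda_s/\tau\Lambda_s$.

Let $c=(p,q)$ and $m=d+q-p$. Let $g_1\le\dots\le g_d\le\infty$ be the valuations of the invariant factors of $W\to\cO^n/\cO V_m$. In a basis that diagonalizes this map, the image of $\Lambda_s$ is a direct sum of modules $\tau^{\min(g_k,s)}\cO$ and possibly further copies of $\tau^s\cO$. Therefore $\rho_m(\kappa^s)=\#\{k\mid g_k\le s\}$. By \eqref{rank},
\[
\sum_s\ell_{\kappa^s}(\one_c)=\sum_s\#\{k\le p\mid g_k>s\}=g_1+\dots+g_p=\val I_c.
\]

Choose a basis of $\Lambda_s$ adapted to the flag, and lift the echelon form of $W/\tau W$ to $\cO$, keeping its zeros and pivots. We get a summand of $\Lambda_s$ that is congruent to $W$ modulo $\tau\Lambda_s$ and whose generic fiber lies in $X_{\kappa^s}$. It is the graph of a map $z_s\colon W\to\tau^{s+1}W'$.

In the chart $\operatorname{Hom}(W,W')$, the section $f$ is a polynomial $f(z)$ over $\cO$, and $\val f=\val f(0)$. Let $w_s$ be the least valuation of a coefficient of $f(\tau^sz)$. Since $\tau^{s+1}$ divides $z_s$, the numbers $w_s$ and $w_{s+1}$ may be computed from $f(z_s+\tau^sz)$ and $f(z_s+\tau^{s+1}z)$ instead. But $f(z_s+z)$ has no terms of degree below $\ord_{\kappa^s}f$. Hence
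\[
w_{s+1}\ge w_s+\ord_{\kappa^s}f.
\]
As $w_0\ge0$ and $\val f(0)\ge w_s$ for every $s$, the inequality follows.
\end{proof}

For $\nu\subset\lambda$, the variety $X_\lambda^\nu$ is not contained in $Z$, since $W_\lambda\notin Z$. Let $Y_\nu$ be its normalized blow-up along $I_A$, and let $E$ be the Cartier divisor defined by $I_A$ on $Y_\nu$. We write line bundles on $Y_\nu$ additively. By normality, $H^0(Y_\nu,rL-E)$ is a subspace of $H^0(X^\nu_\lambda,L^r)$.

\begin{lem}\label{sections}
For $r\ge r_A$, the sections $b_x$ with $x\in Q_r(\lambda/\nu)\cap P_A$ form a basis of $H^0(Y_\nu,rL-E)$.
\end{lem}

\begin{proof}
By Lemma~\ref{basis}(2) and a dimension count, the $b_x$ with $x\in Q_r(\lambda/\nu)$ form a basis of $H^0(X_\lambda^\nu,L^r)$. Let $x\in P_A$, and choose $a\in\conv A$ as in the definition of $P_A$. Lemmas~\ref{basis} and~\ref{arcs}, applied to the local ring of any prime divisor of $Y_\nu$, give
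\[
\val b_x\ge\sum_so_{\kappa^s}(x)\ge\sum_s\ell_{\kappa^s}(a)=\sum_{c:\,a_c>0}a_c\val I_c\ge\val I_A.
\]
So $b_x$ is a section of $rL-E$.

For the converse, order the arrays $x$ lexicographically by the numbers $S_c(x)$. For a nonzero section $f$ on $X_\lambda^\nu$, let $\ini f$ be the smallest $x$ such that $b_x$ occurs in $f$. By Lemmas~\ref{standard} and~\ref{basis}(1), we have $\ini(fg)=\ini f+\ini g$.

Consider the ideal $\mathfrak A=\sum_{a\in A}\prod_c(\Delta_\kappa\mid c\in\kappa)^{a_c}$ of the homogeneous coordinate ring of $Gr$. By \eqref{easy} and Lemma~\ref{basis}(3), every homogeneous element of $\mathfrak A^k$ is a combination of the $b_x$ with $x\in kP_A$.

Since $r\ge r_A$, the degree $r$ part $\mathfrak A_r$ generates the bundle $rL-E$. The section ring of this bundle is therefore finite over the subalgebra generated by $\mathfrak A_r$. A nonzero $f\in H^0(Y_\nu,rL-E)$ thus satisfies a homogeneous monic equation over that subalgebra, of degree $h$, say. Consequently $f^k$ is the restriction of an element of $\mathfrak A^{k-h}$ for every $k>h$. So $k\ini f\in(k-h)P_A$, and letting $k\to\infty$ gives $\ini f\in P_A$. We subtract from $f$ the appropriate multiple of $b_{\ini f}$ and repeat.
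\end{proof}

We can now prove Theorem~\ref{main}. Put $N=|\lambda|-|\nu|$. The ideal $I_A^k$ corresponds to the $k$-fold sum $A+\dots+A$, whose polyhedron is $kP_A$. By Lemma~\ref{sections}, the dimension of $H^0(Y_\nu,k(rL-E))$ is the number of integer points in $k(Q_r(\lambda/\nu)\cap P_A)$. Since $rL-E$ is globally generated, letting $k\to\infty$ gives
\begin{equation}\label{volume}
(rL-E)^N\cdot[Y_\nu]=N!\,\vol\bigl(Q_r(\lambda/\nu)\cap P_A\bigr).
\end{equation}
In the same way $(rL)^N\cdot[Y_\nu]=N!\,\vol Q_r(\lambda/\nu)$. Hence
\begin{equation}\label{v}
v_\nu(r)=\int_{Y_\nu}e^{rL}(1-e^{-E}).
\end{equation}
If $X_\nu\not\subset Z$, then $X^\nu$ does not meet $Z$, so $E=0$ and $v_\nu(r)=0$.

Let $\pi\colon Y_\emptyset\to X_\lambda$ be the projection. The Segre class equals $\sum_{k\ge1}(-1)^{k-1}\pi_*(E^k)$ by \cite[\S4.2]{F}. Therefore
\[
\xi:=\pi_*(1-e^{-E})=\sum_\kappa\frac{s_\kappa}{(|\lambda|-|\kappa|)!}\,[X_\kappa].
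\]
By Kleiman's theorem, for general $g\in GL_n$ the set $\pi^{-1}(gX^\nu)$ has pure dimension $N$ and has no component in $E$. A general $g$ lies in $BB^-$, the group $B^-$ preserves $X^\nu$, and $B$ acts on $Y_\emptyset$ preserving $E$. So the same is true for $g=1$. It follows that $\pi^*[X^\nu]$ is the class of the strict transform of $X_\lambda^\nu$; the multiplicity is one because $[X_\lambda]\cdot[X^\nu]=[X_\lambda^\nu]$.

Intersecting with $[X^\nu]$ extracts the coefficient of $[X_\nu]$. So \eqref{v} and the projection formula yield
\begin{equation}\label{generating}
e^{rL}\cap\xi=\sum_\kappa v_\kappa(r)\,[X_\kappa].
\end{equation}
This shows that $v_\nu(r)$ is a polynomial with constant term $s_\nu/N!$.

Finally, multiply \eqref{generating} by $e^{-rL}$. For $\nu\subset\kappa$ and $k=|\kappa|-|\nu|$, the coefficient of $[X_\nu]$ in $e^{-rL}\cap[X_\kappa]$ is $(-r)^k\deg(X_\kappa^\nu)/k!$. The degree is the number of standard tableaux of shape $\kappa/\nu$, and by Aitken's formula its quotient by $k!$ is the determinant in \eqref{main-form}. Theorem~\ref{main} is proved.

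\begin{proof}[Proof of Corollary \ref{local}]
In part (1), $X_\nu$ is a component of $Z$. Then $s_\nu$ is the Samuel multiplicity \cite[\S4.3]{F}, and only $\kappa=\nu$ contributes to \eqref{main-form}.

For part (2), put $I=I_AR$. By part (1), it suffices to show that $I+\m^t$ has multiplicity $\sum j_kt^k$ for large $t$. The Artin--Rees lemma in the Rees algebra of $I$ provides $t_0$ such that
\[
\m^uI^s\cap I^{s+1}\subset\m^{u-t_0}I^{s+1}\qquad(u\ge t_0,\ s\ge0).
\]
Let $t\ge t_0$. Induction on $s\le h$ gives $I^s\cap(I+\m^t)^h=\sum_{s'=s}^h\m^{t(h-s')}I^{s'}$. Filtering $R/(I+\m^t)^h$ by the powers of $I$, we see that its length is
\begin{equation}\label{length}
\sum_{u+ts<th}\dim G_{u,s}.
\end{equation}
After passing to a monomial initial ideal, the bigraded algebra $\bigoplus G_{u,s}$ decomposes as a vector space into finitely many shifted polynomial rings. Each has $k$ variables of degree $(1,0)$ and $l$ variables of degree $(0,1)$, for some $k,l$ with $k+l\le N$. The number of those of type $(k,N-k)$ is $j_k$. Each of them contributes $t^kh^N/N!+o(h^N)$ to \eqref{length}, and the others contribute $o(h^N)$.
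\end{proof}

\section{Proof of Theorem \ref{lagr}}\label{sec-lagr}

Let $X'\subset X_\lambda^\nu$ be the intersection of $X'_\lambda$ with the opposite Schubert variety of $LG$ indexed by $\nu$. Put $N=\dim X'=|\lambda|'-|\nu|'$, and let $Y'\subset Y_\nu$ be the strict transform of $X'$. The Chevalley formula on $LG$ has coefficient $1$ for a diagonal box and $2$ for a box off the diagonal. Hence
\begin{equation}\label{chev}
\deg X'=N!\,\vol'Q_1(\lambda/\nu).
\end{equation}
It is enough to prove the analogue of \eqref{volume},
\begin{equation}\label{volume-lagr}
(rL-E)^N\cdot[Y']=N!\,\vol'\bigl(Q_r(\lambda/\nu)\cap P_A\bigr).
\end{equation}
The rest of the proof of Theorem~\ref{main} then applies with the symplectic group in place of $GL_n$, and with \eqref{chev} in place of Aitken's formula.

Let $\Gamma$ be the rational polyhedral cone of triples $(r,h,x)$ such that $h\ge0$, $r\ge hr_A$, $x\in Q_r(\lambda/\nu)$, and some $a\in h\conv A$ satisfies $o_\kappa(x)\ge\ell_\kappa(a)$ for all $\kappa$. For $h=0$ the last condition always holds, by Lemma~\ref{basis}(3). By Lemma~\ref{sections}, the integer points of $\Gamma$ index a basis of
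\[
\mathcal B=\bigoplus_{h\ge0,\ r\ge hr_A}H^0(Y_\nu,rL-hE).
\]
Filter $\mathcal B$ decreasingly by giving $b_x$ the weight $\sum_cS_c(x)$. By Lemmas~\ref{standard} and~\ref{basis}(1), the associated graded ring is the semigroup algebra $K[\Gamma]$ of the integer points of $\Gamma$. Denote its monomials by $\chi^{r,h,x}$.

The involution $\sigma\colon W\mapsto W^\perp$ of $Gr$ preserves $X_\lambda^\nu$ and $I_A$. Lift it to $L$ so that it acts trivially over $LG$. It sends $\Delta^x$ to a nonzero multiple of $\Delta^{x^T}$, where $x^T$ is the transpose. So it acts on $\mathcal B$ and preserves the filtration.

Let $\mathcal J\subset\mathcal B$ be the ideal of sections vanishing on $X'$, and put $M=K[\Gamma]/\operatorname{gr}\mathcal J$. Since $b_x-\sigma b_x\in\mathcal J$, the image of $\chi^{r,h,x}$ in $M$ is a multiple of that of $\chi^{r,h,x^T}$. Its square is therefore a multiple of $\chi^{2r,2h,x+x^T}$. Hence $M$ is a finite bigraded module over $K[\Gamma']$, where $\Gamma'\subset\Gamma$ is the subcone on which $x$ is symmetric. Let $\rho$ be the rank of this module.

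The cone $\Gamma'$ contains $(r,h,r\one_\lambda)$ whenever $r\ge hr_A\ge0$. For integers $r,h$ this follows from Lemma~\ref{sections} applied to the point $X_\lambda^\lambda$, and the general case follows by scaling and closure. Thus $\Gamma'$ has dimension $N+2$, and every pair with $r>hr_A>0$ lifts to its relative interior.

Let $r>r_A$ be an integer. Inverting an interior monomial turns $K[\Gamma']$ into a Laurent polynomial ring with units in every bidegree. It follows that $\bigoplus_kM_{kr,k}$ has rank $\rho$ over $\bigoplus_kK[\Gamma']_{kr,k}$. On the other hand, $rL-E$ is ample on $Y_\nu$, so Serre vanishing gives
\[
\dim M_{kr,k}=\dim(\mathcal B/\mathcal J)_{kr,k}=\dim H^0(Y',k(rL-E))
\]
for large $k$. Comparing leading terms in $k$, we obtain \eqref{volume-lagr} for $r>r_A$, with the right side multiplied by a constant that does not depend on $r$.

The volume of a slice of $\Gamma'$ is continuous in $(r,h)$. So dividing by $r^N$ and letting $r\to\infty$ shows, by \eqref{chev}, that the constant is $1$. The same argument works for rational $r>r_A$, with $k$ sufficiently divisible, and continuity then gives the case $r=r_A$. Theorem~\ref{lagr} is proved.

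\begin{rem}\label{recover}
Let $Z=X_\mu$ and $\nu=\mu$. Then $Z\cap X^\mu_\lambda$ is the reduced point $W_\mu$. In the chart centered there, $X_\lambda^\mu$ is a reduced cone, so the powers of the maximal ideal are integrally closed. Each $b_x$ is homogeneous in this chart, of the same degree as $\Delta^x$. By Lemma~\ref{sections}, the set $Q_1(\lambda/\mu)\setminus P_A$ is therefore cut out by one inequality $\varphi<1$, where $\varphi$ is the affine function with $\varphi(\one_\kappa)=|J(\kappa)\setminus J(\mu)|$. Triangulating the order polytope, we get
\[
s_\mu=\sum\ \prod_{k=1}^{N}\frac1{|J(\kappa^k)\setminus J(\mu)|},
\]
the sum being over the saturated chains $\mu=\kappa^0\subset\dots\subset\kappa^N=\lambda$. This is the solution of the recurrence that is evaluated as a determinant in \cite{RZ}.
\end{rem}

\begin{rem}
We have not treated orthogonal Grassmannians, other flag varieties, or ideals of unions of Schubert varieties. Once unions are allowed, orders along Schubert varieties no longer detect integral closure. For $d=2$ and $n=4$, the ideal $I(X_\emptyset)\cdot I(X_{(2)}\cup X_{(1,1)})$ is locally $(z_1,z_2,z_3,z_4)(z_4,z_2z_3)$. The function $z_2z_3$ vanishes along every Schubert variety to at least the order of this ideal. The weights $(1,1,1,2)$ show that it is not integral over the ideal.
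\end{rem}

\begin{thebibliography}{99}

\bibitem{AM} R. Achilles and M. Manaresi, \emph{Multiplicities of a bigraded ring and intersection theory}, Math. Ann. \textbf{309} (1997), 573--591.

\bibitem{Al} P. Aluffi, \emph{Segre classes as integrals over polytopes}, J. Eur. Math. Soc. \textbf{18} (2016), 2849--2863.

\bibitem{AIJK} D. Anderson, T. Ikeda, M. Jeon and R. Kawago, \emph{The multiplicity of a singularity in a vexillary Schubert variety}, arXiv:2112.07375.

\bibitem{Ba} P. Baumann, \emph{On Mirkovi\'c--Vilonen polytopes}, arXiv:2401.10340.

\bibitem{BFZ} A. Berenstein, S. Fomin and A. Zelevinsky, \emph{Parametrizations of canonical bases and totally positive matrices}, Adv. Math. \textbf{122} (1996), 49--149.

\bibitem{BL} M. Brion and V. Lakshmibai, \emph{A geometric approach to standard monomial theory}, Represent. Theory \textbf{7} (2003), 651--680.

\bibitem{BV} W. Bruns and U. Vetter, \emph{Determinantal rings}, Lecture Notes in Math. 1327, Springer, 1988.

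\bibitem{DMS} S. Das, J. Monta\~no and A. Sivakumar, \emph{The multiplicity sequence of monomial ideals}, arXiv:2608.12731.

\bibitem{DEP} C. De Concini, D. Eisenbud and C. Procesi, \emph{Young diagrams and determinantal varieties}, Invent. Math. \textbf{56} (1980), 129--165.

\bibitem{DN} R. Docampo and A. Nigro, \emph{The arc space of the Grassmannian}, arXiv:1510.08833.

\bibitem{F} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{GV} I. Gessel and G. Viennot, \emph{Binomial determinants, paths, and hook length formulae}, Adv. Math. \textbf{58} (1985), 300--321.

\bibitem{GR} S. Ghorpade and K. N. Raghavan, \emph{Hilbert functions of points on Schubert varieties in the symplectic Grassmannian}, Trans. Amer. Math. Soc. \textbf{358} (2006), 5401--5423.

\bibitem{IN} T. Ikeda and H. Naruse, \emph{Excited Young diagrams and equivariant Schubert calculus}, Trans. Amer. Math. Soc. \textbf{361} (2009), 5193--5221.

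\bibitem{JMV} J. Jeffries, J. Monta\~no and M. Varbaro, \emph{Multiplicities of classical varieties}, Proc. London Math. Soc. \textbf{110} (2015), 1033--1055.

\bibitem{Kam} J. Kamnitzer, \emph{Mirkovi\'c--Vilonen cycles and polytopes}, Ann. of Math. \textbf{171} (2010), 245--294.

\bibitem{Kas} M. Kashiwara, \emph{The crystal base and Littelmann's refined Demazure character formula}, Duke Math. J. \textbf{71} (1993), 839--858.

\bibitem{KR} V. Kodiyalam and K. N. Raghavan, \emph{Hilbert functions of points on Schubert varieties in Grassmannians}, J. Algebra \textbf{270} (2003), 28--54.

\bibitem{Kr} C. Krattenthaler, \emph{On multiplicities of points on Schubert varieties in Grassmannians}, S\'em. Lothar. Combin. \textbf{45} (2001), Art. B45c.

\bibitem{LR} V. Lakshmibai and K. N. Raghavan, \emph{Standard monomial theory: invariant theoretic approach}, Springer, 2008.

\bibitem{LW} V. Lakshmibai and J. Weyman, \emph{Multiplicities of points on a Schubert variety in a minuscule $G/P$}, Adv. Math. \textbf{84} (1990), 179--208.

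\bibitem{LS} S. Levendorskii and Y. Soibelman, \emph{Algebras of functions on compact quantum groups, Schubert cells and quantum tori}, Comm. Math. Phys. \textbf{139} (1991), 141--170.

\bibitem{LY} L. Li and A. Yong, \emph{Some degenerations of Kazhdan--Lusztig ideals and multiplicities of Schubert varieties}, Adv. Math. \textbf{229} (2012), 633--667.

\bibitem{Lu} G. Lusztig, \emph{Canonical bases arising from quantized enveloping algebras}, J. Amer. Math. Soc. \textbf{3} (1990), 447--498.

\bibitem{RZ} J. Rosenthal and A. Zelevinsky, \emph{Multiplicities of points on Schubert varieties in Grassmannians}, J. Algebraic Combin. \textbf{13} (2001), 213--218.

\end{thebibliography}

\end{document}
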